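\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{outline}{Outline of the paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Spatial regularity and Landau damping]{Spatial regularity implies Landau damping\\ for large solutions of the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for an open and dense set of initial data of arbitrary size, the Vlasov-Poisson system on $\T^d$, $d\le 3$, can fail to be Landau damped only by losing regularity in the space variable. More precisely, we bound the force field by $t^{-1/2}$ times a power of the spatial gradient of the distribution of matter. If this gradient stays bounded, then the field decays and the solution relaxes weakly, along times of density one, to a single homogeneous equilibrium with strictly smaller $L^2$ norm. No smallness or stability condition is assumed. In dimension one the results also hold for every non-stationary local Maxwellian of constant temperature. As an application, solutions which are not damped transfer mass to small spatial scales at a polynomial rate, and cannot keep a positive spatial Gevrey radius.
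\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical context}
This paper concerns the long time behaviour of the \emph{Vlasov-Poisson system}
\begin{equation}\label{VP}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+F(t,x)\cdot\nabla_v f=0,\\
F=-\nabla_x\varphi,\qquad -\Delta\varphi=\sigma(\rho-\bar\rho),\qquad \rho(t,x)=\int_{\R^d}f(t,x,v)\,dv,\\
f(0,x,v)=f_0(x,v)\ge 0,
\end{cases}
\end{equation}
where $x\in\T^d=\R^d/\Z^d$, $v\in\R^d$ and $1\le d\le 3$. Here $\bar\rho$ is the total mass and $\varphi$ has zero mean. The sign is $\sigma=1$ for plasmas and $\sigma=-1$ for gravitating matter.

Global classical solutions were constructed by Batt and Rein \cite{BR}; see Pallard \cite{Pa} for unbounded velocities. Velozo Ruiz \cite{V} proved that Gevrey regularity is propagated, with a lower bound on the radius of regularity which degenerates as $t\to\infty$. Han-Kwan \cite{HK} studied the propagation of regularity in $x$ alone. These results hold for large data, but they do not describe the solution at large times.

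Such a description is available near stable homogeneous equilibria. There Mouhot and Villani \cite{MV} proved nonlinear Landau damping: the field decays and $f$ converges weakly to a function of $v$. The regularity was lowered to Gevrey classes in \cite{BMM}, \cite{GNR} and \cite{IPWW}. The role of plasma echoes at and below the critical regularity is studied in \cite{Be} and \cite{Lu}. Lin and Zeng \cite{LZ} determined the Sobolev regularity above which no travelling waves exist near a stable equilibrium. Damped solutions have also been constructed from their final states, see \cite{CM} and \cite{HV}. All these results are perturbative. For large data damping cannot always hold, because of the waves of Bernstein, Greene and Kruskal \cite{BGK}. We know of no earlier criterion for damping away from equilibrium.

For the Boltzmann equation, Desvillettes and Villani \cite{DV} proved that solutions satisfying uniform regularity and positivity bounds converge to equilibrium, whatever their size. There are two obstacles to a collisionless analogue. No entropy is dissipated, and damped solutions are not uniformly regular, since phase mixing makes $\nabla_vf$ grow. We show that an analogue nevertheless holds, and that it requires a bound on $\nabla_xf$ only.

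The proof uses characteristics which minimise the action, as in Mather's theory \cite{Ma}. The bounds on their velocities and their non-crossing property are familiar from the forced Burgers equation, see \cite{EKMS} and \cite{IK}. They give a shear which no bounded potential can undo. Persistent shear was used to create small scales for the 2D Euler system near steady states by Nadirashvili \cite{Na} and by Drivas, Elgindi and Jeong \cite{DEJ}. See also Tae \cite{Ta} for gradient growth in a Vlasov-Poisson model. We use the resulting filaments to estimate the field. They are extremely thin in $v$, so any force which bends them produces a large gradient in $x$.

\subsection{The main result}
Fix $M>d+3$ and write $\|g\|_{\infty,M}:=\sup\langle v\rangle^M|g(x,v)|$. Let $\cX$ be the set of nonnegative $f_0\in C^2(\T^d\times\R^d)$ such that $\langle v\rangle^M(f_0+|\nabla f_0|)\to0$ uniformly as $|v|\to\infty$. We endow it with the norm $\|f_0\|_{\infty,M}+\|\nabla f_0\|_{\infty,M}$. By a \emph{solution} we mean a global $C^1$ solution of \eqref{VP} with $f_0\in\cX$ for which this norm is bounded on bounded time intervals. We measure spatial regularity by
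\begin{equation}
\Lambda(t):=2+\sup_{0\le s\le t}\|\nabla_xf(s)\|_{\infty,M}.
\end{equation}

Some condition on the data is needed to exclude inhomogeneous steady states. In the next definition, $R(N)$ is the number given by \eqref{R} below, and functions on $\T^d$ are identified with periodic functions on $\R^d$.

\begin{definition}[Admissible data]\label{admissible}
We write $f_0\in\cO$ if $f_0\in\cX$ and there are $N>\|f_0\|_{\infty,M}$, a point $(x_0,v_0)$ and a bounded open set $\Omega\subset\R^d\times\R^d$, disjoint from its translates by $(m,0)$, $m\in\Z^d\setminus\{0\}$, such that
\begin{equation}
\Sigma:=\{x_0\}\times\overline B(v_0,R(N))\subset\Omega,\qquad \max_{\partial\Omega}f_0<\min_\Sigma f_0 .
\end{equation}
We say that $f_0\in\cX$ has a \emph{non-equilibrium tail} if $d=1$, the function $e^{v^2/2}f_0(x,v)$ converges uniformly to some $h(x)>0$ as $v\to+\infty$, and $h(x)e^{\varphi(0,x)}$ is not constant. In either case we call $f_0$ \emph{admissible}.
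\end{definition}

Thus $f_0\in\cO$ if it has a bump, of any height, which is wide enough in velocity. The set $\cO$ is open and dense in $\cX$ (Lemma \ref{dense}). A datum $f_0=h(x)e^{-v^2/2}$ with $h>0$ has a non-equilibrium tail unless it is a Boltzmann steady state. When $\sigma=1$, the maximum principle shows that these steady states have constant $h$. So the standard test case $(1+\alpha\cos2\pi x)e^{-v^2/2}$ is admissible for every $0<\alpha<1$.

\begin{theorem}[Decay of the field]\label{field}
There is $p=p(d)$ such that every solution with admissible initial datum satisfies
\begin{equation}
\forall t\ge1,\qquad \|F(t)\|_\infty\le C\,\Lambda(t+1)^p\,t^{-1/2},
\end{equation}
where $C$ depends only on $f_0$, $d$ and $M$.
\end{theorem}

\begin{theorem}[Landau damping for large data]\label{damping}
There is $\kappa=\kappa(d)>0$ with the following property. Let $f$ be a solution with admissible initial datum such that
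\begin{equation}\label{hyp}
\sup_{t\ge0}\,(1+t)^{-\kappa}\|\nabla_xf(t)\|_{\infty,M}<\infty .
\end{equation}
Then $\|F(t)\|_\infty=O(t^{-1/3})$, and there is a nonnegative $f_\infty\in L^1\cap L^\infty(\R^d)$ of mass $\bar\rho$ such that:
\begin{enumerate}
\item For every $\psi\in C_c^\infty(\R^d)$, we have $\iint f(t)\psi\,dx\,dv=\int f_\infty\psi\,dv+O(t^{-1/48})$.
\item $f(t)\rightharpoonup f_\infty$ weakly in $L^2(\T^d\times\R^d)$ as $t\to\infty$ outside a set of times of density zero. If $d=1$, no times need to be excluded.
\item If $\Lambda$ is bounded, then $f(t_n)$ does not converge strongly in $L^2$ for any sequence $t_n\to\infty$, and $\|f_\infty\|_{L^2}<\|f_0\|_{L^2}$.
\end{enumerate}
\end{theorem}

In dimension one, any sublinear growth of the $L^1$ norm of $\partial_xf$ already forces the field to decay.

\begin{theorem}[The linear threshold in dimension one]\label{oned}
Let $d=1$ and $f_0\in\cO$. Then, for all large $t$,
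\begin{equation}
\|F(t)\|_\infty\le C\Big(\frac1t\sup_{t\le s\le t+1}\|\partial_xf(s)\|_{L^1}\Big)^{1/3}.
\end{equation}
\end{theorem}

\begin{remark}
Theorems \ref{field} and \ref{oned} are unconditional. Theorem \ref{damping} is conditional, like the result of \cite{DV}, and we do not verify \eqref{hyp} for any new class of data. The hypothesis holds for the solutions of \cite{BMM} with enough velocity weights, because $f(t,x+tv,v)$ stays bounded in a Gevrey norm and $\nabla_x$ commutes with free transport. It fails for a nonempty open set of admissible data in the gravitational case, by Corollary \ref{cascade}. We have not optimised the exponents.
\end{remark}

\begin{outline}
Section \ref{prelim} collects a priori bounds and the properties of minimisers. In Section \ref{filaments} we construct the filaments and show that the field cannot bend them much. Theorems \ref{field}, \ref{damping} and \ref{oned} are proved in Sections \ref{sfield}, \ref{sdamping} and \ref{soned}. Section \ref{application} contains the application to spatial Gevrey regularity.
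\end{outline}

\section{Preliminaries}\label{prelim}
Positive constants $C$ and $c$ may depend on $f_0$, $d$, $M$ and on a test function, but not on time. We denote by $\Phi_t$ the flow of $\dot x=v$, $\dot v=F(t,x)$ on the covering space $\R^d\times\R^d$. It is a volume preserving $C^1$ diffeomorphism which commutes with integer translations in $x$, and $f(t)\circ\Phi_t=f_0$.

\subsection{A priori bounds}
\begin{lemma}\label{apriori}
For every $N$ there are $A=A(N)$ and $t_0=t_0(N)\in(0,1]$ such that $\|f_0\|_{\infty,M}\le N$ implies
\begin{equation}
\sup_{t\ge0}\Big(\|\varphi(t)\|_\infty+\iint|v|^2f(t)\Big)\le A,\qquad \int_0^{t_0}\|F(s)\|_\infty\,ds\le1 .
\end{equation}
If $d=1$, then $F$ and $\partial_t\varphi$ are bounded, and $F$ is uniformly $\frac12$-H\"older continuous in $(t,x)$.
\end{lemma}
\begin{proof}
Let $K=\iint|v|^2f$. Since $f\le N$, the usual interpolation gives $\|\rho\|_{(d+2)/d}\le CK^{d/(d+2)}$. Hence $\|\rho\|_{5/3}\le C(1+K^{3/5})$, and
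\[
\|F\|_2^2\le C\|\rho\|_{6/5}^2\le C\|\rho\|_1^{7/6}\|\rho\|_{5/3}^{5/6}\le C(1+K^{1/2}).
\]
Conservation of the energy $\frac12K+\frac\sigma2\|F\|_2^2$ now bounds $K$. The embedding $W^{2,5/3}(\T^d)\subset L^\infty$ then bounds $\varphi$. Next, $P(t)=\int_0^t\|F\|_\infty$ satisfies $P'\le C\|\rho\|_\infty\le CN(1+P)^d$, which gives $t_0$. All these constants depend on $f_0$ only through $N$.

Let $d=1$ and $j=\int vf\,dv$. Then $\rho$ is bounded in $L^3$ and $j$ is bounded in $L^{3/2}$. Moreover $\partial_xF=\sigma(\rho-\bar\rho)$ and $\partial_tF=-\sigma(j-\int j)$. So $F$ and $\partial_t\varphi$ are bounded, and $F$ is $\frac23$-H\"older in $x$. Averaging over an interval of length $\ell\le1$ gives $|F(t+s,x)-F(t,x)|\le C(\ell^{2/3}+s\ell^{-2/3})$, and we take $\ell=s^{3/4}$.
\end{proof}

With these constants, we set
\begin{equation}\label{R}
R(N):=2\sqrt d/t_0+4\sqrt A+2 .
\end{equation}

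\begin{lemma}\label{dense}
The set $\cO$ is open and dense in $\cX$.
\end{lemma}
\begin{proof}
The conditions on $f_0$ in Definition \ref{admissible} are strict inequalities, so $\cO$ is open. By truncation, it suffices to approximate data $f_0$ with compact support. Fix $N>\|f_0\|_{\infty,M}$ and $v_0$ so large that $f_0=0$ for $|v-v_0|\le R(N)+1$. Let $\Omega=(-\frac12,\frac12)^d\times B(v_0,R(N)+1)$ and $x_0=0$. Take $0\le\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\Sigma$, and extend it periodically. Then $f_0+\varepsilon\chi\in\cO$ for all small $\varepsilon>0$.
\end{proof}

\begin{lemma}\label{Lambda}
Every solution satisfies
\begin{equation}
\|F(t)\|_{C^{1,1/2}}+\|\partial_tF(t)\|_\infty\le C\Lambda(t),\qquad \|\nabla_vf(t)\|_\infty\le C(1+t)\Lambda(t).
\end{equation}
\end{lemma}
\begin{proof}
Both $\nabla\rho$ and $\partial_t\rho=-\int v\cdot\nabla_xf\,dv$ are bounded by $C\Lambda$. The first estimate follows by elliptic regularity. For the second, the derivative of $\nabla_vf$ along a characteristic is $-\nabla_xf$.
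\end{proof}

\subsection{Minimising characteristics}
Given $t>0$ and $z,y\in\R^d$, a \emph{minimiser from $z$ to $y$} is a curve $\gamma:[0,t]\to\R^d$ which minimises
\[
\int_0^t\Big(\tfrac12|\dot\gamma|^2-\varphi(s,\gamma)\Big)ds
\]
among $H^1$ curves with these endpoints. Minimisers exist by the direct method. They are characteristics, that is, $\ddot\gamma=F(s,\gamma)$.

\begin{lemma}\label{minimiser}
Let $\|f_0\|_{\infty,M}\le N$ and $t\ge1$. Let $\gamma$ be a minimiser from $z$ to $y$, where $|y-z-tv_0|\le t$. Then
\begin{equation}
|\dot\gamma(0)-v_0|\le R(N),\qquad |\dot\gamma(t)-v_0|\le R(N)+\sup_{s\le t}\|F(s)\|_\infty .
\end{equation}
\end{lemma}
\begin{proof}
Divide $[0,t]$ into intervals $J_i$ of equal length $\tau\in[t_0/2,t_0]$. Let $D_i$ be the displacement of $\gamma$ during $J_i$. For $i<j$ and $m\in\Z^d$, we compare $\gamma$ with the curve which equals $\gamma$ before $J_i$ and after $J_j$, equals $\gamma-m$ between them, and is affine on $J_i$ and on $J_j$. By periodicity, the two actions differ only on $J_i\cup J_j$. Since $|\varphi|\le A$, minimality gives
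\[
|D_i|^2+|D_j|^2\le|D_i-m|^2+|D_j+m|^2+8A\tau^2 .
\]
With $D=D_i-D_j$, this reads $\frac12|D|^2\le2|m-D/2|^2+8A\tau^2$. Choosing $m$ closest to $D/2$, we obtain $|D|\le\sqrt d+4\sqrt A\,\tau$. The mean velocity $(y-z)/t$ is the average of the $D_j/\tau$. Hence $|D_i/\tau-v_0|\le R(N)-1$ for every $i$. Finally, $|\dot\gamma-D_i/\tau|\le\int_{J_i}\|F\|_\infty$ on $J_i$, and for the first interval this integral is at most $1$.
\end{proof}

\begin{lemma}\label{order}
Let $d=1$ and $z<z'$. Let $\gamma$ and $\gamma'$ be minimisers on $[0,t]$ from $z$ and $z'$ to the same point. Then $\gamma\le\gamma'$ and $\dot\gamma(t)>\dot\gamma'(t)$. If moreover $z'<z+1$, then $\gamma'\le\gamma+1$.
\end{lemma}
\begin{proof}
Two distinct minimisers cannot meet at two times, one of which lies in $(0,t)$. Indeed, exchanging the pieces between these times would give a minimiser, hence a characteristic, which agrees with each of them on an interval. This contradicts uniqueness for the characteristic equation.

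Therefore $\gamma<\gamma'$ on $[0,t)$. The final velocities are then ordered, and they differ by uniqueness. If $z'<z+1$, the minimiser $\gamma+1$ lies above $\gamma'$ at both ends. An interior meeting would be transversal, and so would force a second one.
\end{proof}

\subsection{Toolbox}
We use the following form of the averaging lemmas of \cite{GLPS} and \cite{DL}.

\begin{lemma}\label{averaging}
Let $B\subset\R^d$ be a ball, $\psi\in C_c^\infty(B)$ and $u,S,w\in L^2(\R\times\T^d\times B)$. Suppose that $u$ has zero mean in $x$ and $(\partial_t+v\cdot\nabla_x)u=\dv_vS+w$. Then, for $0<\mu\le1$,
\begin{equation}
\Big\|\int u\psi\,dv\Big\|_{L^2_{t,x}}\le C\mu^{1/2}\|u\|_{L^2}+C\mu^{-3/2}\big(\|S\|_{L^2}+\|w\|_{L^2}\big).
\end{equation}
\end{lemma}
\begin{proof}
Take the Fourier transform in $(t,x)$, with dual variables $(\omega,k)$ and $k\ne0$. Put $\zeta=\mu|k|+i(\omega+k\cdot v)$. Then
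\[
\int\hat u\psi\,dv=\int\frac\psi\zeta\,(\mu|k|\hat u+\hat w)\,dv-\int\hat S\cdot\nabla_v\Big(\frac\psi\zeta\Big)dv .
\]
We have $\int_B|\zeta|^{-2}dv\le C\mu^{-1}|k|^{-2}$ and $\int_B|\zeta|^{-4}dv\le C\mu^{-3}|k|^{-4}$. The result follows from the Cauchy-Schwarz inequality and Plancherel's identity.
\end{proof}

\section{Filaments and their bending}\label{filaments}
Given a time $t$ and a velocity $V$, let $(X_s(x),V_s(x))$ be the state at time $t+s$ of the characteristic which passes through $(x,V)$ at time $t$. The next proposition is the core of the paper. Its first part says that, near each point, a horizontal disc in phase space stays horizontal up to an error of order $1/t$.

\begin{proposition}\label{bending}
Let $f_0$ be admissible. There are positive constants $t_*,c_0,b,C$ such that the following holds for all $t\ge t_*$, $y\in\T^d$ and $\Lambda\ge\Lambda(t+1)$, with $\delta:=c_0\Lambda^{-2}$.
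\begin{enumerate}
\item There is a velocity $V$ with $|V|\le C\Lambda$ such that
\begin{equation}\label{kick}
|V_s(x)-V_s(y)|\le C\Lambda^{2d-1}t^{-1}\qquad\text{for }|x-y|\le\delta,\quad0\le s\le\delta .
\end{equation}
\item There are at least $c\,t^d$ pairs of velocities $(U_m,U_m')$ such that
\[
|U_m-U_n|\ge\frac ct\ \ (m\neq n),\qquad|U_m-U_m'|\le\frac{C'}t,\qquad f(t,y,U_m)-f(t,y,U_m')\ge\frac b2 .
\]
Here $c$ and $C'$ may depend on $\Lambda$.
\end{enumerate}
\end{proposition}

In each of the two cases below we first define $b$, and then put $r:=\min\{1,b\}/(8\Lambda)$. We take $c_0$ so small that $\delta\le r/8$, and that the distance $|x-x'|+|v-v'|$ between two characteristics at most doubles during $[t,t+\delta]$. This is possible by Lemma \ref{Lambda}. Note that a change of $x$ by at most $r$ changes $f$ by at most $b/8$.

\subsection{Data in $\cO$}
Choose $a$ strictly between $\max_{\partial\Omega}f_0$ and $\min_\Sigma f_0$, and put $b:=\min_\Sigma f_0-a$. On the covering space, define
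\[
g(t):=(f(t)-a)_+\mathbf 1_{\Phi_t(\Omega)} .
\]
This function is constant along characteristics, and it vanishes near the boundary of $\Phi_t(\Omega)$. So it inherits the Lipschitz bounds of $f$ in $x$ and in $v$. In particular, up to time $t+1$, a change of $v$ by at most $\eta:=c/(\Lambda t)$ changes $g$ by at most $b/8$, if $c$ is small.

\begin{claim}\label{thin}
For $t\ge t_*$, every $y\in\T^d$ has at least $ct^d$ lifts $y_m\in\R^d$ for which
\begin{equation}\label{volume}
\big|\Phi_t(\Omega)\cap(B(y_m,1)\times\R^d)\big|\le Ct^{-d},
\end{equation}
and for which there is a velocity $U_m$ with $|U_m|\le C\Lambda$ and $g(t,y_m,U_m)\ge b$.
\end{claim}
\begin{proof}
There are at least $2ct^d$ lifts in $B(x_0+tv_0,t)$. The balls $B(y_m,1)$ have bounded overlap and $|\Phi_t(\Omega)|=|\Omega|$. Hence at least half of these lifts satisfy \eqref{volume}. Let $U_m$ be the final velocity of a minimiser from $x_0$ to $y_m$. By Lemma \ref{minimiser}, this characteristic starts in $\Sigma$ and $|U_m|\le C\Lambda$.
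\end{proof}

\begin{proof}[Proof of Proposition \ref{bending} for $f_0\in\cO$]
(1) Choose one lift from Claim \ref{thin}, denote it by $y$, and let $V$ be the corresponding velocity. Fix $s\le\delta$. Let $D$ be the diameter of the connected set
\[
\Gamma:=\{V_s(x):|x-y|\le\delta\}.
\]
For $|x-y|\le\delta$ we have $g(t+s,X_s(x),V_s(x))=g(t,x,V)\ge7b/8$, and also $|X_s(x)-X_s(y)|\le r/2$. The Lipschitz bounds then give $g(t+s)\ge5b/8$ on
\[
Q:=B(X_s(y),r/2)\times\big(\Gamma+B(0,\eta)\big).
\]
So $Q\subset\Phi_{t+s}(\Omega)$. The velocities in $Q$ are at most $C\Lambda$. If $c_0$ is small, flowing $Q$ back to time $t$ therefore gives a subset of $B(y,1)\times\R^d$. By \eqref{volume}, $|Q|\le Ct^{-d}$.

On the other hand, the projection of $\Gamma$ on a suitable line contains an interval of length $D$. Over each point of this interval, $\Gamma+B(0,\eta)$ contains a $(d-1)$-dimensional ball of radius $\eta$. Thus $|Q|\ge cr^dD\eta^{d-1}$, and
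\[
D\le Ct^{-d}r^{-d}\eta^{1-d}\le C\Lambda^{2d-1}t^{-1}.
\]

(2) Suppose that $g(t,y_m,\cdot)>b/2$ on $B(U_m,\varrho)$. Then $g(t)>0$ on $B(y_m,r)\times B(U_m,\varrho)$, so \eqref{volume} gives $\varrho\le C/(rt)$. Hence there is $U_m'$ within $C'/t$ of $U_m$ where $g=b/2$. At this point $f=a+b/2$, whereas $f(t,y,U_m)\ge a+b$.

Finally, $\{y_m\}\times B(U_m,\eta)\subset\Phi_t(\Omega)$. The set $\Phi_t(\Omega)$ is disjoint from its nonzero integer translates. So the balls $B(U_m,\eta)$ are disjoint.
\end{proof}

\subsection{Data with a non-equilibrium tail}
Here $d=1$. We first show that the energy $e=\frac12v^2+\varphi(t,x)$ of a fast particle is almost conserved for a long time.

\begin{claim}\label{third}
$\iint|v|^3f(t)\le C(1+\sqrt t)$.
\end{claim}
\begin{proof}
Let $\epsilon=e+A\ge\frac12v^2$. Its derivative along characteristics is $\partial_t\varphi$, which is bounded, and $\iint\epsilon f\le C$. For $L\ge1$,
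\[
\frac d{dt}\iint(\epsilon-L^2)_+^{3/2}f\le C\iint_{\epsilon\ge L^2}\epsilon^{1/2}f\le\frac CL .
\]
Since $\epsilon^{3/2}\le C(\epsilon-L^2)_+^{3/2}+CL\epsilon$, we get $\iint|v|^3f\le C(1+t/L+L)$. Take $L=1+\sqrt t$.
\end{proof}

\begin{claim}\label{adiabatic}
Let $v_0$ be large and $L=v_0^{5/4}$. Let $\gamma$ be a characteristic with $|\dot\gamma(0)-v_0|\le R(N)$ and initial energy $e_0$. Then, with a constant independent of $v_0$,
\[
\big|\gamma(L)-\gamma(0)-L\sqrt{2e_0}\big|\le CLv_0^{-9/8}.
\]
\end{claim}
\begin{proof}
Let $\partial_x^{-1}g$ be the zero mean primitive of $g-\int g$. This operator is bounded from $L^1(\T)$ to $L^\infty(\T)$. Define
\[
G_0=\partial_x^{-1}\varphi,\qquad G_1=\partial_x^{-1}\partial_t\varphi,\qquad G_2=\partial_x^{-1}\partial_tG_1 .
\]
The moments $\cM_n=\int v^nf\,dv$ satisfy $\partial_t\cM_n=-\partial_x\cM_{n+1}+nF\cM_{n-1}$. Therefore
\begin{gather*}
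\sigma G_1=\partial_x^{-2}\cM_1,\qquad\sigma G_2=-\partial_x^{-2}\cM_2+\partial_x^{-3}(F\rho),\\
\sigma\partial_tG_2=\partial_x^{-1}\cM_3-2\partial_x^{-2}(F\cM_1)+\partial_x^{-3}\partial_t(F\rho).
\end{gather*}
Also $\partial_t(F\rho)=\bar\rho\,\partial_tF+\sigma\partial_x(F\partial_tF)$, and $\partial_tF$ is bounded in $L^1$. By Lemma \ref{apriori} and Claim \ref{third}, the functions $G_0,G_1,G_2$ are bounded, and $|\partial_tG_2|\le C(1+\sqrt t)$.

Since $|\dot e|\le C$, the velocity $v=\dot\gamma$ stays in $[v_0/2,2v_0]$ during $[0,L]$. Along $\gamma$ we have
\begin{align*}
\dot e=\partial_t\varphi&=\frac d{dt}\Big(\frac{G_1}v-\frac{G_2}{v^2}\Big)+\frac{G_1F+\partial_tG_2}{v^2}-\frac{2G_2F}{v^3},\\
\varphi&=\frac d{dt}\Big(\frac{G_0}v\Big)-\frac{G_1}v+\frac{G_0F}{v^2}.
\end{align*}
The first identity gives $|e-e_0|\le C(v_0^{-1}+L^{3/2}v_0^{-2})\le Cv_0^{-1/8}$ on $[0,L]$. The second gives $|\int_0^L\varphi\,dt|\le CL/v_0$. It remains to integrate
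\[
v=\sqrt{2(e-\varphi)}=\sqrt{2e_0}+\frac{e-e_0-\varphi}{\sqrt{2e_0}}+O(v_0^{-3}).\qedhere
\]
\end{proof}

\begin{claim}\label{stripes}
There are $b,t_*,C>0$ such that, for $t\ge t_*$ and $y\in\T$, there are at least $t$ disjoint intervals $[U_m',U_m]\subset[-C,C]$ with $f(t,y,U_m)-f(t,y,U_m')\ge b$.
\end{claim}
\begin{proof}
Let $H=he^{\varphi(0,\cdot)}$. Choose $x_+<x_-<x_++1$ with $H(x_+)>H(x_-)$. Let $v_0$ be large and $t\ge t_*:=v_0^{5/4}$. Fix a lift of $y$. At least $t$ integers $m$ satisfy both conditions $|y-x_\pm-m-tv_0|\le t$. For these $m$, let $\gamma_m^\pm$ be minimisers from $x_\pm+m$ to $y$, with initial energies $e_m^\pm$.

By Lemma \ref{order}, $0\le\gamma_m^--\gamma_m^+\le1$ on $[0,t]$. By Lemma \ref{minimiser}, Claim \ref{adiabatic} applies to both curves. Hence
\[
\Big|\sqrt{2e_m^+}-\sqrt{2e_m^-}\Big|\le L^{-1}+Cv_0^{-9/8},\qquad\text{so that}\qquad|e_m^+-e_m^-|\le Cv_0^{-1/8}.
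\]
Let $U_m$ and $U_m'$ be the final velocities of $\gamma_m^+$ and $\gamma_m^-$. Since $f$ is constant along characteristics,
\[
f(t,y,U_m)-f(t,y,U_m')=e^{-e_m^+}\big(H(x_+)-H(x_-)+o(1)\big)
\]
as $v_0\to\infty$, uniformly in $t,y,m$. Fix $v_0$ so large that the bracket is bounded below by a positive constant. Since $e_m^+\le\frac12(v_0+R(N))^2+A$, this gives $b$.

The intervals are disjoint by Lemma \ref{order}. They are uniformly bounded by Lemma \ref{minimiser}, because $F$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bending} for a non-equilibrium tail]
At least $t/2$ of the intervals in Claim \ref{stripes} have length at most $C/t$. By Lemma \ref{Lambda}, each has length at least $c/(\Lambda t)$. This proves (2).

For (1), take one of these intervals $[V',V]$, of length $\ell\le C/t\le1$. Let $(X_s',V_s')$ denote the characteristics issued with velocity $V'$. For $x,x'\in[y-\delta,y+\delta]$ and $s\le\delta$, we have $|X_s(x)-X_s'(x')|\le5\delta\le r$. The values of $f$ on these two characteristics differ by at least $3b/4$. Hence $V_s(x)\ne V_s'(x')$.

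Thus the intervals $\{V_s(x):|x-y|\le\delta\}$ and $\{V_s'(x):|x-y|\le\delta\}$ are disjoint. Each point of the first is within $2\ell$ of the second, since $|V_s(x)-V_s'(x)|\le2\ell$. So the first has length at most $2\ell$, which is \eqref{kick}.
\end{proof}

\section{Proof of Theorem \ref{field}: Decay of the field}\label{sfield}
In this section and the next, $Y\lesssim Z$ means $Y\le C\Lambda^pZ$. The exponent $p$ depends only on $d$, and $\Lambda$ is specified in each argument.

Fix $t\ge t_*$, $y\in\T^d$ and $\Lambda\ge\Lambda(t+1)$. Let $V$ be given by Proposition \ref{bending}, and put $\gamma(s)=X_s(y)$. For $|\xi|\le\delta$ and $0\le s\le\delta$, define the relative impulse
\[
I(s,\xi):=\int_0^s\Big[F(t+s',\gamma(s')+\xi)-F(t+s',\gamma(s'))\Big]ds'.
\]
Integrating \eqref{kick} gives $|X_s(y+\xi)-\gamma(s)-\xi|\lesssim1/t$. Since $\|\nabla F\|_\infty\lesssim1$, the impulse $I(s,\xi)$ differs from $V_s(y+\xi)-V_s(y)$ by a quantity $\lesssim1/t$. Using \eqref{kick} again,
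\begin{equation}\label{impulse}
|I(s,\xi)|\lesssim t^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{field}]
For $1\le t\le t_*$ the estimate follows from Lemma \ref{Lambda}. Let $t\ge t_*$ and $\Lambda=\Lambda(t+1)$. Since $|\dot\gamma|\le C\Lambda$, the function $\partial_sI$ is Lipschitz in $s$ with constant $C\Lambda^2$. Taylor's formula at $s=\delta t^{-1/2}$ and \eqref{impulse} give
\[
|F(t,y+\xi)-F(t,y)|=|\partial_sI(0,\xi)|\le\frac{|I(s,\xi)|}s+C\Lambda^2s\lesssim t^{-1/2}.
\]
This holds for all $y$ and all $|\xi|\le\delta$. Any two points of $\T^d$ are joined by $C/\delta$ steps of length at most $\delta$. Since $F$ has zero mean, $\|F(t)\|_\infty\lesssim t^{-1/2}$.
\end{proof}

This rate is not sufficient for the convergence of $f$. The field decays faster after averaging in time.

\begin{claim}\label{weak}
Let $n\ge t_*$ and $\Lambda\ge\Lambda(n+3)$. Every vector field $m\in H^1(\R\times\T^d)$ with compact support in $(n,n+2)\times\T^d$ satisfies
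\[
\Big|\iint F\cdot m\,dx\,dt\Big|\lesssim n^{-1}\|m\|_{H^1_{t,x}}.
\]
\end{claim}
\begin{proof}
Let $t\in[n,n+2]$ and $y\in\T^d$. Put $\delta'=c\delta/\Lambda\le\delta$, with $c$ so small that $|\gamma(s)-y|\le\delta/2$ for $s\le\delta'$. Let $\theta$ be smooth and supported in $(t,t+\delta')\times B(y,\delta/2)$. Since $\nabla\theta$ has zero integral in $x$,
\[
\iint\theta\dv F=-\int_0^{\delta'}\!\!\int_{|\xi|\le\delta}\nabla\theta(t+s,\gamma(s)+\xi)\cdot\partial_sI(s,\xi)\,d\xi\,ds .
\]
We integrate by parts in $s$ and use \eqref{impulse}. This gives $|\iint\theta\dv F|\lesssim n^{-1}\|\nabla_{t,x}\nabla_x\theta\|_{L^1}$.

Now take a partition of unity at scale $\delta'$ with bounded overlap. Its derivatives of order at most two are $\lesssim1$. So every smooth $\theta$ supported in $(n,n+2)\times\T^d$ satisfies
\[
\Big|\iint\theta\dv F\Big|\lesssim n^{-1}\big(\|\theta\|_{L^2}+\|\nabla_{t,x}\theta\|_{L^2}+\|\nabla_{t,x}\nabla_x\theta\|_{L^2}\big).
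\]
For smooth $m$, take $\theta=\Delta^{-1}\dv m$. The bracket is at most $C\|m\|_{H^1}$, and $\iint F\cdot m=-\iint\theta\dv F$ because $F$ is a gradient. The general case follows by density.
\end{proof}

\section{Proof of Theorem \ref{damping}: Landau damping}\label{sdamping}
Let $T$ be large and $\Lambda=\Lambda(5T)$. For $\psi\in C_c^\infty(\R^d)$, write
\[
m_\psi(t,x)=\int f\psi\,dv,\qquad\bar m_\psi(t)=\int_{\T^d}m_\psi\,dx,\qquad\widetilde m_\psi=m_\psi-\bar m_\psi .
\]
We use the same notation for vector valued $\psi$.

\subsection{Estimate of the inhomogeneous part}
\begin{claim}\label{inhomogeneous}
$\|\widetilde m_\psi\|_{H^1([T,3T]\times\T^d)}\lesssim T^{11/24}$.
\end{claim}
\begin{proof}
By Theorem \ref{field}, Lemma \ref{Lambda} and interpolation, on $[T/2,4T]$ we have
\[
\|F\|_\infty\lesssim T^{-1/2},\qquad\|\nabla F\|_\infty\le C\|F\|_\infty^{1/3}\|F\|_{C^{1,1/2}}^{2/3}\lesssim T^{-1/6}.
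\]
Let $\chi\in C_c^\infty((\frac12,4))$ be equal to $1$ on $[1,3]$. The function $u=\chi(t/T)\partial_{x_i}f$ satisfies the equation of Lemma \ref{averaging} with
\[
S=-\chi(t/T)\big(f\partial_{x_i}F+F\partial_{x_i}f\big),\qquad w=T^{-1}\chi'(t/T)\partial_{x_i}f .
\]
On a fixed ball in $v$ we have $\|u\|_{L^2}\lesssim T^{1/2}$ and $\|S\|_{L^2}+\|w\|_{L^2}\lesssim T^{1/3}$. The choice $\mu=T^{-1/12}$ gives
\[
\|\nabla_xm_\psi\|_{L^2([T,3T]\times\T^d)}\lesssim T^{11/24}.
\]
Poincar\'e's inequality gives the same bound for $\widetilde m_\psi$. For the time derivative, we use
\begin{equation}\label{moment}
\partial_tm_\psi=-\dv_xm_{v\psi}+F\cdot m_{\nabla\psi},
\end{equation}
and apply the bound just proved to $v\psi$.
\end{proof}

\subsection{Estimate of the homogeneous part}
\begin{claim}\label{homogeneous}
For $T\le t\le t'\le2T$, we have $|\bar m_\psi(t')-\bar m_\psi(t)|\lesssim T^{-1/24}$.
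\end{claim}
\begin{proof}
Since $F$ has zero mean, \eqref{moment} gives $\frac d{dt}\bar m_\psi=\int F\cdot\widetilde m_{\nabla\psi}\,dx$. Let $\chi_n(s)=\chi_0(s-n)$, $n\in\Z$, be a smooth partition of unity with $\chi_0$ supported in $(0,2)$. The sum $\sum_{t\le n\le t'}\chi_n$ differs from $\mathbf 1_{[t,t']}$ only on a subset of $[T,3T]$ of bounded length. On this set $|\frac d{dt}\bar m_\psi|\lesssim T^{-1/2}$. By Claim \ref{weak}, the Cauchy-Schwarz inequality and Claim \ref{inhomogeneous},
\begin{align*}
|\bar m_\psi(t')-\bar m_\psi(t)|&\lesssim T^{-1/2}+T^{-1}\sum_{t\le n\le t'}\|\widetilde m_{\nabla\psi}\|_{H^1((n,n+2)\times\T^d)}\\
&\lesssim T^{-1/2}+T^{-1}\,T^{1/2}\,T^{11/24}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{damping}}
\begin{proof}
Let $p$ be the largest exponent in Theorem \ref{field} and Claims \ref{inhomogeneous} and \ref{homogeneous}. Set $\kappa=1/(48p)$. From now on constants may depend on the supremum in \eqref{hyp}. Then $\Lambda(5T)^p\le CT^{1/48}$, and Theorem \ref{field} gives the decay of $F$.

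(1) Summing Claim \ref{homogeneous} over dyadic intervals, we see that $\bar m_\psi(t)$ converges at the rate $t^{-1/48}$. The functions $\int f(t)\,dx$ are bounded in $L^1\cap L^\infty$ and have bounded second moments. So the limit has the form $\int f_\infty\psi\,dv$, with $f_\infty$ as in the statement.

(2) By (1) and Claim \ref{inhomogeneous},
\[
\frac1T\int_T^{2T}\Big\|m_\psi(t)-\int f_\infty\psi\,dv\Big\|_{L^2_x}^2dt\le CT^{-1/24}.
\]
Let $(\psi_j)\subset C_c^\infty(\R^d)$ be dense in $L^2(\R^d)$. The function
\[
t\mapsto\sum_j2^{-j}\min\Big\{1,\Big\|m_{\psi_j}(t)-\int f_\infty\psi_j\Big\|_{L^2_x}\Big\}
\]
has Ces\`aro means tending to zero. Hence it tends to zero outside a set of density zero. Since $f(t)$ is bounded in $L^2$, weak convergence follows.

Let now $d=1$ and $t_n\to\infty$. Along a subsequence, $f(t_n)\rightharpoonup g$ for some $g\in L^1\cap L^\infty$. Since $F\to0$ uniformly, $f(t_n+s)\rightharpoonup g(x-sv,v)$ for every $s\in\R$. The densities converge weakly as well, because the second moments are bounded. But $\rho-\bar\rho=\sigma\partial_xF\rightharpoonup0$, so $\int g(x-sv,v)\,dv$ is independent of $x$. In Fourier variables, $\hat g(k,ks)=0$ for all $k\ne0$ and all $s\in\R$. Thus $g$ is independent of $x$, and $g=f_\infty$ by (1).

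(3) Suppose that $\Lambda$ is bounded, so that $\|\nabla_vf(t)\|_\infty\le Ct$ for $t\ge1$. Fix $y$ and take the pairs of Proposition \ref{bending}(2). If $c_1$ is small, then the balls $B(U_m,c_1/t)$ are disjoint, and
\[
f(t,y,v)-f(t,y,v')\ge b/4\qquad\text{for }v\in B(U_m,c_1/t),\ v'\in B(U_m',c_1/t).
\]
There are at least $ct^d$ pairs for each $y$. Therefore, for a suitable $C_1$ and all large $t$,
\[
t^d\int_{|w|\le C_1/t}\iint|f(t,y,v+w)-f(t,y,v)|^2\,dy\,dv\,dw\ge c>0 .
\]
The left side would tend to zero along any sequence $t_n\to\infty$ for which $f(t_n)$ converges in $L^2$. So there is no such sequence.

Finally, $\|f(t)\|_{L^2}=\|f_0\|_{L^2}$ for all $t$. If $\|f_\infty\|_{L^2}$ had the same value, the weak convergence in (2) would be strong. Hence $\|f_\infty\|_{L^2}<\|f_0\|_{L^2}$.
\end{proof}

\section{Proof of Theorem \ref{oned}: The linear threshold}\label{soned}
In the plane we can follow a level curve of $f$, and no Lipschitz bound is needed.

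\begin{proof}[Proof of Theorem \ref{oned}]
Let $a$ and $b$ be as in Section \ref{filaments}. Put
\[
\beta:=\frac1t\sup_{t\le s\le t+1}\|\partial_xf(s)\|_{L^1},
\]
and fix $0<\tau\le1$. The \emph{vertical variation} of a curve is $\int|dv|$. By the coarea formula, $\|\partial_xf(s)\|_{L^1}$ is the integral over $a'$ of the vertical variation of the level set $\{f(s)=a'\}$. By Sard's theorem, we can therefore choose a regular value $a'\in(a,a+b)$ of $f_0$ such that the level sets $\{f(t)=a'\}$ and $\{f(t+\tau)=a'\}$ have vertical variation at most $C\beta t$.

The set $\{f_0=a'\}\cap\Omega$ is a finite union of Jordan curves. One of them, say $\mathcal C$, encloses the segment $\Sigma$. Since $\Omega$ projects injectively to $\T\times\R$, the curves $\Phi_t(\mathcal C)$ and $\Phi_{t+\tau}(\mathcal C)$ also have vertical variation at most $C\beta t$.

The region enclosed by $\Phi_t(\mathcal C)$ has area at most that of the convex hull of $\Omega$. By Lemma \ref{minimiser}, it contains a point $(y,V_y)$ with $|V_y|\le C$ for every $y$ such that $|y-x_0-tv_0|\le t$. Its vertical section at $y$ has measure at most $1$, except for $y$ in a set of measure at most $C$. For large $t$, the curve $\Phi_t(\mathcal C)$ thus contains at least $t/6$ points with bounded velocities whose positions are at least $3$ apart.

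From each of these points, follow the curve until it reaches the boundary of the square of side $2$ centred at that point. The arcs obtained are disjoint. So one of them, say $\alpha$, has vertical variation at most $C_2\beta$, both at time $t$ and after transport to time $t+\tau$.

If $C_2\beta\ge1$ or $\beta\ge1$, the theorem follows from the boundedness of $F$. Otherwise $\alpha$ reaches a vertical side of its square, so its positions cover $\T$. By the H\"older continuity in Lemma \ref{apriori}, the velocity of a point $(x,v)\in\alpha$ changes by $\tau F(t,x)+O(\tau^{3/2})$ between the times $t$ and $t+\tau$. Hence
\[
\tau\big(\max F(t)-\min F(t)\big)\le2C_2\beta+C\tau^{3/2}.
\]
Since $F$ has zero mean, the choice $\tau=\beta^{2/3}$ completes the proof. (If $\beta=0$, then $\rho(t)$ is constant and $F(t)=0$.)
\end{proof}

\section{Spatial Gevrey regularity and the cascade to small scales}\label{application}
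For $s\in(0,1]$ and $\lambda>0$, define the spatial Gevrey seminorm
\[
[f]_{\lambda;s}:=\sup_{v\in\R^d}\,\langle v\rangle^M\sum_{k\ne0}e^{\lambda|k|^s}|\hat f_k(v)|,
\]
where $\hat f_k$ are the Fourier coefficients in $x$. It involves no derivatives in $v$.

\begin{corollary}\label{cascade}
Let $f$ be a solution with admissible initial datum.
\begin{enumerate}
\item If $\sup_t[f(t)]_{\lambda(t);s}<\infty$ for some $\lambda(t)\ge c(1+t)^{-s\kappa}$, then conclusions (1) and (2) of Theorem \ref{damping} hold and $F(t)\to0$. If $\inf\lambda>0$, then conclusion (3) holds too.
\item If $\inf_t\|F(t)\|_\infty>0$, then $\Lambda(t)\ge c\,t^{1/(2p)}$ for all large $t$. If in addition $d=1$ and $f_0\in\cO$, then $\sup_{[t,t+1]}\|\partial_xf\|_{L^1}\ge ct$ for all large $t$.
\item For $\sigma=-1$, the hypothesis of (2) holds for all data of negative energy. Those which belong to $\cO$ form a nonempty open subset of $\cX$.
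\end{enumerate}
\end{corollary}
\begin{proof}
Since $|k|\le C\lambda^{-1/s}e^{\lambda|k|^s}$, we have $\|\nabla_xf\|_{\infty,M}\le C\lambda^{-1/s}[f]_{\lambda;s}$. So (1) follows from Theorem \ref{damping}. Statement (2) follows from Theorems \ref{field} and \ref{oned}.

For (3), conservation of the energy $\mathcal H=\frac12\iint|v|^2f-\frac12\|F\|_2^2$ gives $\|F(t)\|_2^2\ge-2\mathcal H$. Negative energy is an open condition in $\cX$. It is satisfied by all large multiples of a datum with non-constant density. By Lemma \ref{dense}, the set of such data meets $\cO$.
\end{proof}

\end{document}
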